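\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4}
\begin{document}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}

\title{Exact critical amplitudes and emergent equilibrium in systems
with a non-accessible vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze, without perturbation theory, the bosonic lattice models with
reactions $2A\to A$ and $A\to nA$. We prove that the critical point lies
at zero creation rate and that $\beta=1$, and we obtain the exact critical
amplitudes of the density and of the relaxation rate in every dimension,
including the logarithmic correction in $d=2$. The reactions enter through
a single few-body constant, equal to $3/2$ for $A\to3A$ in $d\le2$. We also
determine when the lack of detailed balance is forgotten: the near-critical
stationary state of a non-reversible model is Poissonian at all scales, at
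the level of large deviations, {\it if and only if} the motion of the
particles is recurrent.
\end{abstract}

\maketitle

\section{Introduction}

Twenty years ago Al Hammal, Bonachela and Mu\~noz \cite{ABM} enlarged one
of the universality classes in the Elgart--Kamenev catalogue of absorbing
state phase transitions \cite{EK}. Its prototype is $2A\leftrightarrow A$.
From a diagrammatic expansion and from simulations they concluded that
$A\to2A$ can be traded for $A\to nA$, which breaks detailed balance,
without changing the critical point or the exponents. Three questions
remain. Does this hold beyond perturbation theory? What are the amplitudes?
Can the stationary state be told apart from an equilibrium one?

Much is known in the reversible case. The stationary state is a product
measure \cite{SU}, the hard-core chain is exactly solvable \cite{Exact},
and field theory gives the exponents in any dimension \cite{Jack}.
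Relaxation times on tori holding $O(1)$ particles are known rigorously up
to constants \cite{HMT}. Sun, Swart and Yu \cite{SSY} have proved
universality of the one-dimensional scaling limit for binary branching.
Their proof needs a dominating model with a product stationary state, and
they point out that general non-binary branching calls for new techniques.

Away from reversibility, the closest rigorous results concern population
models of the kind dual to ours. Mueller, Mytnik and Ryzhik \cite{MMR}
found the strong-noise speed of one-dimensional fronts for general
nonlinearities. Cox, Durrett and Perkins \cite{CDP} obtained scaling limits
and coexistence theorems for voter model perturbations in $d\ge2$, with
drifts given by coalescence probabilities.

In this paper we answer the three questions for the bosonic model of
\cite{ABM}. Particles hop on $\mathbb Z^d$ by a vector $z$ at rate
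$D_z=D_{-z}$, with $\sum_zD_z<\infty$; the walk is irreducible. At a site
with $\eta_x$ particles, $2A\to A$ occurs at rate $\sigma\eta_x(\eta_x-1)$
and $A\to nA$ at rate $\mu c_n\eta_x$. Finitely many $n\ge2$ are allowed,
$\sum c_n=1$, and $m=\sum(n-1)c_n$. The initial state is Poissonian with a
fixed density $\rho_0>0$, and $\rho(t)$ is the density at time $t$. We
describe the stationary state, of density $\rho_s$, by
\[
\Phi(p)=\lim_{t\to\infty}\E\prod_x(1-p_x)^{\eta_x(t)},\qquad
0\le p_x\le1,\quad M=\sum_xp_x<\infty .
\]
A Poisson state of density $\rho$ has $\Phi=e^{-\rho M}$.

Now switch off creation and put $n$ particles at the origin, with
probability $c_n$. Let $N_t$ be the number left at time $t$, and let $S(t)$
be the probability that two particles started together have not yet merged.
With hats denoting Laplace transforms in time, define
\begin{equation}
h_\lambda=\frac{\widehat{\E[N-1]}(\lambda)}{\hat S(\lambda)},\qquad
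h=\lim_{\lambda\to0}h_\lambda,\qquad \alpha=\frac{h\mu}{\sigma}.
\label{h}
\end{equation}
We show that the limit exists and prove four statements. In them and below,
$o(1)$ refers to $\mu\to0$ and is uniform in $p$.

(i) {\it For every $\mu>0$ the stationary state exists, does not depend on
$\rho_0$, and obeys $e^{-m\mu M/\sigma}\le\Phi\le e^{-\mu M/\sigma}$. Hence
$\mu/\sigma\le\rho_s\le m\mu/\sigma$, so that $\mu_c=0$ and $\beta=1$.}

(ii) {\it One has $1-\Phi=(1+o(1))(1-e^{-\alpha M})$, and in particular
$\rho_s\sim h\mu/\sigma$. For every recurrent walk and every $\sigma$, the
values $h^{(n)}$ of $h$ for the pure reactions $A\to nA$ satisfy}
\begin{equation}
h^{(2)}=1,\qquad h^{(3)}=\tfrac32,\qquad h^{(5)}=\tfrac52\,(h^{(4)}-1).
\label{ratios}
\end{equation}

(iii) {\it If $c_2<1$, the stronger relation $\ln\Phi=-(1+o(1))\alpha M$
holds if and only if the walk is recurrent.}

(iv) {\it For hopping at rate $D$ to each nearest neighbor, let}
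\begin{equation}
\Gamma=\tfrac12D\alpha^2\ \ (d=1),\qquad
\Gamma=\frac{4\pi D\alpha}{\ln(1/\mu)}\ \ (d=2),\qquad
\Gamma=\mu\,\E[N_\infty-1]\ \ (d\ge3).
\end{equation}
{\it For every $\epsilon>0$ and all sufficiently small $\mu$ there are
constants $C_\pm(\mu)>0$ such that, for all $t\ge0$,}
\begin{equation}
C_-e^{-(1+\epsilon)\Gamma t}\le\rho(t)-\rho_s\le
C_+e^{-(1-\epsilon)\Gamma t}.
\label{relax}
\end{equation}

Before starting, let us separate what is borrowed from what is new. The
duality we use is standard \cite{SU,Dual}, and (i) is an easy extension of
an argument of Maruyama \cite{Maruyama}. Expressing an effective rate
through the unperturbed system is an idea found in \cite{CDP,MMR}; in
$d=1$, $h$ is the lattice analogue of the constant $c_f$ of \cite{MMR}. The
form $D\rho_s^2/2$ is that of the solvable chain \cite{Exact}, and the rates
for $d\ge2$ are those that the finite-time limits of \cite{CDP} would
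suggest. Our new ingredient is a set of averaging inequalities valid for
{\it all} configurations. They allow time and volume to go to infinity
before $\mu\to0$. To our knowledge, (ii)--(iv) have not been proved before
for non-reversible reactions, nor has (iv) in $d\ge2$ for the reversible
ones.

\section{Duality analysis of $2A\leftrightarrow A$}

We set up the formalism for general $c_n$ and apply it first to the
reversible case. Write $u_x=1-p_x$, $Lp_x=\sum_zD_z(p_{x+z}-p_x)$ and
$f(p_x)=\sum_nc_n(u_x-u_x^n)$. The particle generator acts on
$\prod u_x^{\eta_x}$ in the same way as
\[
\G=\G_0+\mu\sum_xf(p_x)\partial_x,\qquad
\G_0=\sum_x\left[Lp_x\,\partial_x+\sigma p_xu_x\partial_x^2\right],
\]
where $\partial_x=\partial/\partial p_x$. This is the generator of the It\^o
equation
\begin{equation}
dp_x=[Lp_x+\mu f(p_x)]\,dt+\sqrt{2\sigma p_xu_x}\,dB_x ,
\label{langevin}
\end{equation}
which has a unique $[0,1]$-valued solution for any polynomial $f$ vanishing
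at $0$ and $1$ \cite{SS}. The identity of generators gives
$\E\prod u_x(0)^{\eta_x(t)}=\E\prod u_x(t)^{\eta_x(0)}$, first for finitely
many particles and then by monotone limits. For our initial state,
\begin{equation}
\E\prod_x(1-p_x)^{\eta_x(t)}=\E_p\,e^{-\rho_0M_t}.
\label{dual}
\end{equation}

Let $W=\sum p_xu_x$ and $V=\sum f(p_x)$, so that $W\le V\le mW\le mM$.
Summing Eq.~(\ref{langevin}) over $x$ gives
\begin{equation}
\G F(M)=\mu VF'(M)+\sigma WF''(M),
\label{mass}
\end{equation}
and $\E M_t\le M_0e^{m\mu t}$. This bound lets us extend It\^o's formula,
by dominated convergence, to the absolutely convergent sums of monomials of
bounded degree used below.

By Eq.~(\ref{mass}), $e^{-\mu M/\sigma}$ is a bounded supermartingale and
$e^{-m\mu M/\sigma}$ a bounded submartingale. In particular $M_t$ has a
limit in $[0,\infty]$. To see that {\it the limit is $0$ or $\infty$}, let
$\tilde p$ be the Fourier transform of $p$, let $\int_k$ be the normalized
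integral over the Brillouin zone, and put
\[
\psi(k)=\sum_zD_z(1-\cos kz),\qquad \nu(s)=\int_k1\{2\psi<s\}.
\]
Since $|\tilde p|\le M$ and $\int_k|\tilde p|^2=M-W$,
\[
\G W\ge\int_k2\psi|\tilde p|^2-CW\ge s[M-W-M^2\nu(s)]-CW .
\]
As $\nu(s)\to0$ for $s\to0$, this gives $\G W\ge c-C'W$ with $c>0$ while
$M\in[1/K,K]$. Up to the exit time from this interval, $W\le K$ and
$\mu\E\int W\,dt\le K$. The exit time therefore has finite mean, which
proves the claim.

Equation (\ref{dual}) now yields $\Phi(p)=\Prob_p(M_t\to0)$, so
$\Phi(p(t))$ is a martingale. The two exponentials give the bounds in (i).
These show that $\Phi$ is continuous at $p=0$, so it is the generating
functional of a limit law, with
$\rho_s=\lim_{\theta\to0}[1-\Phi(\theta\delta_0)]/\theta$. This proves (i).
For $2A\leftrightarrow A$ we have $V=W$, and the known Poisson state is
recovered.

\section{Extension to non-reversible reactions}

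For $n>2$, $V$ is not proportional to $W$. We show that proportionality
returns after averaging with the $\mu=0$ semigroup $P_t=e^{t\G_0}$. Write
$R=\int_0^\infty e^{-\lambda t}P_t\,dt$, so that $\G_0R=\lambda R-1$.

The separation of two particles is a walk with generator $2L$, killed at
rate $2\sigma$ at the origin. Let $q_t(z)$ be its distribution when started
at $0$, and let $G_\lambda(z)=\int_k\cos kz/(\lambda+2\psi)$. Solving
$\partial_tq=2Lq-2\sigma\delta_0q$ gives
\begin{equation}
\lambda\hat S=\frac1{1+2\sigma G_\lambda(0)},\qquad
\hat q(z)=\lambda\hat S\,G_\lambda(z).
\label{pair}
\end{equation}
Thus $\hat S\to\infty$ as $\lambda\to0$. Also, $S(\infty)=0$ exactly when
$G_0(0)=\infty$, that is, for recurrent walks. For a pair started at
separation $z$, $\hat S$ is multiplied by
$H_\lambda(z)=1+2\sigma[G_\lambda(0)-G_\lambda(z)]$. As $\lambda\to0$ this
factor increases to $H(z)=1+\sigma\int_k(1-\cos kz)/\psi$.

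By duality $P_tW=\sum_zq_t(z)I(z)$, where
\[
I(z)=\sum_xu_xp_{x+z}=W+\int_k|\tilde p|^2(1-\cos kz).
\]
Therefore, for any $s>0$,
\begin{equation}
\hat SM\ \ge\ RW=\hat S\Big[W+\int_k|\tilde p|^2\frac{2\psi}{\lambda+2\psi}\Big]
\ \ge\ \hat SM\,\frac{s}{\lambda+s}\,[1-M\nu(s)] .
\label{RW}
\end{equation}

To treat $V$ we may fix $n$, by linearity. Label the $n$ particles. Let
$Z^{ij}_t$ be the separation of $i$ and $j$, $\tau_{ij}$ their merging time,
and $X_1,\dots,X_{N_t}$ the positions of the survivors. Every subset of
labels evolves as a smaller system of the same kind. Since
$1\{t<\tau_{12}\}\le N_t-1\le\sum_{j>1}1\{t<\tau_{1j}\}$, we have
$1\le h_\lambda\le m$. Duality gives
\[
P_tV=\E J_t,\qquad J_t=\sum_x\Big[1-\prod_{l\le N_t}u_{x+X_l}\Big]-M .
\]
Differentiating, $|\partial_xJ_t|\le N_t-1$. By Bonferroni's inequalities,
$0\le(N_t-1)M-J_t\le\sum_{i<j}1\{t<\tau_{ij}\}[M-I(Z^{ij}_t)]$. Hence
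\begin{equation}
|\partial_xRW|\le\hat S,\qquad|\partial_xRV|\le m\hat S,\qquad
0\le h_\lambda\hat SM-RV\le C(\hat SM-RW).
\label{RV}
\end{equation}

The central estimate is that, {\it for every $p\neq0$},
\begin{equation}
\frac{\widehat{\Prob(N=2)}}{\hat S}\le\frac{RV}{RW}\le
\frac{\widehat{\Prob(N=2)}+\binom n2\widehat{\Prob(N\ge3)}}{\hat S}.
\label{key}
\end{equation}
To prove it, let $\xi_t\in[0,1]$ be an adapted non-increasing weight that
vanishes from $\tau_{ij}$ on. The process $\varphi_t=1-\cos kZ^{ij}_t$ is
non-negative, starts at $0$, and has drift $2\psi(1-\varphi_t)$ before
$\tau_{ij}$. Since $\varphi\,d\xi\le0$, we get
$\lambda\widehat{\E[\xi\varphi]}\le2\psi\,\widehat{\E[\xi(1-\varphi)]}$, that
is, $\widehat{\E[\xi\varphi]}\le\widehat{\E\xi}\;2\psi/(\lambda+2\psi)$. By
Eq.~(\ref{RW}),
\begin{equation}
\widehat{\E[\xi I(Z^{ij})]}\le\frac{\widehat{\E\xi}}{\hat S}\,RW,
\label{weight}
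\end{equation}
with equality for $\xi_t=1\{t<\tau_{ij}\}$.

Let $r_t$ be the inverse of the number of unmerged pairs of labels if
$N_t=2$, and zero otherwise. When $N_t=1$, $J_t=0$. When $N_t=2$,
$J_t=I(Z^{ij}_t)$ for any unmerged pair. In all cases
$0\le J_t\le\sum_{l>1}I(X_l-X_1)$. Summing over unmerged pairs,
\[
\sum r_t\,I(Z^{ij}_t)\le J_t\le\sum\big(r_t+1\{N_t\ge3\}\big)I(Z^{ij}_t).
\]
Both $r_t+1\{N_t\ge3\}$ and $1-r_t$ are non-increasing before $\tau_{ij}$.
Applying Eq.~(\ref{weight}) to the first gives the upper bound in
Eq.~(\ref{key}). Applying it to the second, and subtracting from the case
of equality, gives the lower bound.

Next, let $\ell_{ij}$ be the time that independent walkers $i$ and $j$ spend
together up to $t$. Two applications of the Cauchy--Schwarz inequality (a
case of \cite{Finner}) give
\begin{equation}
\Prob(N_t\ge3)\le\tbinom n3\,\E e^{-2\sigma(\ell_{12}+\ell_{23}+\ell_{31})}
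\le\tbinom n3\big(\E e^{-4\sigma\ell_{12}}\big)^{3/2}
\le\tbinom n3S(t)^{3/2}.
\label{three}
\end{equation}
For recurrent walks it follows that $\widehat{\Prob(N\ge3)}/\hat S\to0$. Let
$\tau$ be the time at which $N$ reaches $2$, and let $Z_t=X_2-X_1$ from then
on. The strong Markov property and monotone convergence give
\begin{equation}
\widehat{\Prob(N=2)}/\hat S=\E[e^{-\lambda\tau}H_\lambda(Z_\tau)]
\longrightarrow\E H(Z_\tau)=h .
\label{hrec}
\end{equation}
So {\it for recurrent walks $RV/RW\to h$ uniformly in $p$}. For transient
walks the limit in Eq.~(\ref{h}) is simply $h=\E[N_\infty-1]/S(\infty)$.

Equation (\ref{ratios}) follows by counting, since states with $N\ge3$ do
not contribute. Three labels in two clusters have two of their three pairs
unmerged, so $2h^{(3)}=3$. Five labels split as $1+4$ or as $2+3$. This
separates $4$ quadruples and $4$ pairs, or $5$ quadruples and $6$ pairs.
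Twice the first number minus the second is $4$ in both cases, so
$10h^{(4)}-10=4h^{(5)}$.

We now restore $\mu>0$ and rescale:
\[
y=\alpha M,\qquad w=\sigma\alpha^2W,\qquad v=\mu\alpha V,\qquad
\bar w=\lambda Rw,\qquad\bar v=\lambda Rv .
\]
Then $w/h\le v\le mw$ and $\G F(y)=vF'+wF''$. Given a small $\delta>0$, we
fix $\lambda$ by $\sigma\alpha\hat S(\lambda)=\delta$, so that $\lambda\to0$
with $\mu$. We set
\begin{equation}
\gamma=\delta\lambda=\frac{\sigma\alpha}{1+2\sigma G_\lambda(0)}.
\label{gamma}
\end{equation}
We always choose $\delta$ after the other auxiliary constants, and $\mu$
last. By Eqs.~(\ref{RW}) and (\ref{RV}),
\begin{equation}
Rv,\,Rw\le m\delta y,\qquad|\partial_xRv|,\,|\partial_xRw|\le m\delta\alpha,
\qquad\bar v,\,\bar w\le m\gamma y .
\label{small}
\end{equation}
For recurrent walks we have just shown that
\begin{equation}
\bar v=(1+o(1))\,\bar w\qquad\mbox{for all }p.
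\label{rec}
\end{equation}
For transient walks $\lambda=O(\alpha)$, and $\nu(s)=o(s)$ because $1/\psi$
is integrable. For the nearest-neighbor walk in $d=2$, $\lambda=o(\alpha)$
and $\nu(s)=O(s)$. In both cases $\nu(s)=o(\alpha)$ when $s$ is any fixed
multiple of $\lambda$. Taking this multiple large in Eq.~(\ref{RW}) and
using Eq.~(\ref{RV}), we obtain, for each fixed $K$,
\begin{equation}
\bar w=(1+o(1))\gamma y,\qquad\bar v=(1+o(1))\gamma y\qquad\mbox{for }y\le K.
\label{dilute}
\end{equation}

To exploit these relations we use perturbed test functions \cite{PSV}:
\[
E_{a,b}=\exp[-ay-R(av-bw)]=e^{-(a+O(\delta))y}.
\]
Acting on $R(av-bw)$, $\G_0$ produces $a(\bar v-v)-b(\bar w-w)$. All other
terms containing a derivative of $R(av-bw)$ are $O(\delta)w$, by
Eq.~(\ref{small}). The unaveraged $v$ cancels, leaving
\begin{equation}
\G E_{a,b}=E_{a,b}\left[(a^2-b+O(\delta))\,w+b\bar w-a\bar v\right].
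\label{exp}
\end{equation}
Take $a=1\mp2\epsilon$ and $b=a(1\mp\epsilon)$. Wherever
$\bar v=(1+o(1))\bar w$, the upper signs give a supermartingale and the
lower signs a submartingale. For recurrent walks this holds everywhere, and
letting $t\to\infty$ gives
\begin{equation}
e^{-(1+3\epsilon)y}\le\Phi(p)\le e^{-(1-3\epsilon)y}\qquad\mbox{for all }p.
\label{poisson}
\end{equation}
This proves (ii) and (iii) for recurrent walks.

For transient walks and $y<K$, we stop when $y$ reaches a large level $K$.
The probability $\pi$ of doing so satisfies
\[
1-e^{-(1-3\epsilon)y}\le\pi\le\frac{1-e^{-(1+3\epsilon)y}}{1-e^{-K/2}} .
\]
By (i), $(1-e^{-K/h})\pi\le1-\Phi\le\pi$, while $\Phi\le e^{-K/h}$ for
$y\ge K$. Since $\epsilon$ and $K$ are arbitrary, (ii) follows.

It remains to show that {\it Eq.~(\ref{poisson}) fails for transient walks
if $c_2<1$}. Let $A_t=\int_0^tw\,ds$, and let $\mathcal M_t$ be the
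martingale part of $y_t$; its quadratic variation is $2A_t$. By Girsanov's
theorem,
\begin{equation}
\mbox{replacing $f$ by $f+2bh\,pu$ multiplies the path measure by }
e^{b\mathcal M_t-b^2A_t}.
\label{girsanov}
\end{equation}
The theorem applies because $A_t<\infty$ almost surely under both laws.

Suppose that $e^{-ay}\le\Phi\le e^{-(1-\epsilon)y}$ for all $p$, with
$a=1+\epsilon$. Let $\E'$ refer to the choice $b=-a$ in
Eq.~(\ref{girsanov}). Then
\[
e^{-(1-\epsilon)y_0}\ge\E\Phi(p(t))\ge\E e^{-ay_t}
=e^{-ay_0}\,\E'\exp\Big[a\int_0^t(aw-v)\,ds\Big],
\]
and Jensen's inequality gives $\E'\int_0^t(w-v)\,ds\le2\epsilon y_0$.

Take $t=\theta/\mu$ with $\theta\le1$. Since
$|\partial_xP_s(w-v)|\le C\mu\alpha$, Duhamel's formula shows that this
expectation differs from $\int_0^tP_s(w-v)\,ds$ by at most $C\theta^2y_0$.
Start from $p=1/2$ in a box and $p=0$ outside it. As the box grows,
\[
P_s(w-v)/y_0\longrightarrow2\mu\left[hS(s)/4-1/2+\E2^{-N_s}\right].
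\]
As $s\to\infty$ the bracket tends to
$\E[(N_\infty-3)/4+2^{-N_\infty}]\ge\Prob(N_\infty\ge3)/8$. If our
supposition holds along a sequence $\mu\to0$, then
\[
\theta\,\Prob(N_\infty\ge3)/4-C\theta^2\le2\epsilon .
\]
But $\Prob(N_\infty\ge3)>0$, since three particles can move far apart and
$G_0(z)\to0$ at infinity. For small $\theta$ the left side is positive, so
$\epsilon$ cannot be arbitrarily small. This completes (iii).

\section{Relaxation in two and more dimensions}

We begin with a reduction valid in any $d$. By Eq.~(\ref{dual}),
\begin{equation}
\rho(t)-\rho_s=\lim_{\theta\to0}\theta^{-1}\,\E_{\theta\delta_0}\Delta(p(t)),
\qquad\Delta=\Phi-e^{-\rho_0M}.
\label{Delta}
\end{equation}
Take $\mu$ so small that $\rho_0\ge2m\alpha$. Let $E$ be any function with
$\max(\Phi,e^{-3y/4})\le E\le1$, and put $U=\min(y,1)E$ and
$\Psi_1=E-e^{-my}$. From (i) and $\G e^{-my}\ge0$ we obtain
\begin{gather}
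e^{-my}(1-e^{-y/h})\le\Phi(1-\Phi)\le\Delta\le(\rho_0/\alpha)\,U,
\label{comp1}\\
U/5\le\Psi_1\le(1-e^{-my})E\le mU,\qquad\G\Psi_1\le\G E .
\label{comp2}
\end{gather}

Now let $d\ge2$, with nearest-neighbor hopping. Equation (\ref{gamma}) gives
$\gamma\sim\Gamma$. For $d\ge3$ this is because $\lambda\hat S\to S(\infty)$.
For $d=2$ it is because $G_\lambda(0)\sim\ln(1/\lambda)/(8\pi D)$, which
also implies $\ln\lambda\sim\ln\mu$.

We need a bound on $\bar w$ at large $y$. Since $\nu(s)\le Cs^{d/2}$, the
choice $s=(2CM)^{-2/d}$ in Eq.~(\ref{RW}) gives
$\bar w\ge\frac12\gamma y/[1+\lambda(2Cy/\alpha)^{2/d}]$. The right side
increases with $y$, and $\lambda\alpha^{-2/d}\to0$. So, for fixed $K$ and
small $\mu$,
\begin{equation}
\bar w\ge\gamma K/4\qquad\mbox{for }y\ge K.
\label{large}
\end{equation}

Choose $E=E_{a,b}$ with $a=1/(2h)$ and $b=3a^2/2$. It is admissible because
$\Phi\le e^{-y/h}$. As $\bar v\ge2a\bar w$, Eq.~(\ref{exp}) gives
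\[
\G\Psi_1\le-c\,(w+\bar w)E,\qquad c=a^2/4 .
\]
Next take $F=ye^{-y}$, which solves $y(F'+F'')=-F$, and set
$\Psi_0=F+F'Rv+F''Rw$. By Eq.~(\ref{small}), $|\Psi_0-F|\le C\delta U$ and
\[
\G\Psi_0=F'\bar v+F''\bar w+O(\delta)(1+y)^2e^{-y}w .
\]
We use Eq.~(\ref{dilute}) on bounded ranges of $y$, and Eq.~(\ref{small})
with $E\ge e^{-3y/4}$ beyond them. This gives
\[
|(\G+\gamma)\Psi_0|\le\big(O(\delta)+o(1)\big)(\gamma U+wE).
\]

Put $K=12m/c$, $\kappa=\epsilon e^{-K}/(3m)$ and
$\Psi_\pm=\Psi_0\pm\kappa\Psi_1$. Choose $\delta$ and $\mu$ so that the
error coefficients above add up to less than $\kappa c$. Collecting terms,
\[
\pm\left[\G+(1\mp\epsilon)\gamma\right]\Psi_\pm\le
-\epsilon\gamma F+\kappa\,(3m\gamma U-c\,\bar wE)\le0 .
\]
The last step uses $F\ge e^{-K}U$ for $y\le K$, and Eq.~(\ref{large}) for
$y\ge K$. Since $\Psi_\pm$ are bounded,
\[
\E\Psi_+(p(t))\le e^{-(1-\epsilon)\gamma t}\Psi_+(p),\qquad
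\E\Psi_-(p(t))\ge e^{-(1+\epsilon)\gamma t}\Psi_-(p).
\]
For small $\delta$ we have $\Psi_+\ge\kappa U/10$ and
$\Psi_-\le F-\kappa U/10$, and the latter is negative at large $y$. By
Eq.~(\ref{comp1}), $\Delta$ therefore lies between positive multiples of
$\Psi_-$ and $\Psi_+$. Finally, $y/2\le\Psi_\pm\le2y$ for small $y$.
Inserting this in Eq.~(\ref{Delta}) proves (iv) for $d\ge2$.

\section{Relaxation in one dimension}

On the chain $\hat S\sim\sqrt{2D/\lambda}/\sigma$, so
$S(t)\sim\sqrt{2D/(\pi t)}/\sigma$ by Karamata's Tauberian theorem. Moreover,
$H(z)=1+\sigma|z|/(2D)$, and $\hat q(z)\propto e^{-\kappa|z|}$ with
$\kappa\sim\sqrt{\lambda/(2D)}\sim\alpha/\delta$.

The upper bound in Eq.~(\ref{relax}) rests on an isoperimetric inequality.
Lay segments of lengths $p_x$ end to end, and select those that contain a
point of a uniformly shifted integer grid. The selected set $\Lambda$ has
$\E1_\Lambda=p$ and $|\Lambda|\in\{\lfloor M\rfloor,\lceil M\rceil\}$. The
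functional $RW=\hat SM-\sum\hat q(x-x')p_xp_{x'}$ is concave, since $\hat q$
has a positive Fourier transform. Among sets of a given size it is smallest
for an interval, since $\hat q$ decreases with distance. For an interval,
$I(z)=\min(|z|,|\Lambda|)$. Jensen's inequality then gives
$RW\ge\sum_z\hat q(z)\min(|z|,M)$, that is,
\[
\bar w\ge(1-o(1))\,2D\alpha^2\,(1-e^{-y/\delta}).
\]

Take $\delta<1/m$ and $E=E_{1/2,\,1/4+\epsilon}$, which is admissible by
Eq.~(\ref{poisson}). Equations (\ref{rec}), (\ref{exp}) and (\ref{comp2})
give
\[
\G\Psi_1\le-(1/4-2\epsilon)\,\bar wE\le-(1-9\epsilon)\,\Gamma\,\Psi_1 .
\]
With Eqs.~(\ref{Delta})--(\ref{comp2}), this proves the upper bound.

For the lower bound we must exhibit paths along which $w$ stays, on average,
near the value $2D\alpha^2$ of a single interval. Fix $\epsilon$ and a large
$T$, and set
\[
t_0=T/(2D\alpha^2),\qquad a=(1+\epsilon)T,\qquad K=\epsilon T .
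\]
Start from any $p$ with $y=1$. Let primes on $\E$ and $\Prob$ now refer to
Eq.~(\ref{langevin}) with $f$ replaced by $f_0=f-h\,pu$. Stop at the first
time $\zeta$ at which $s=t_0$, $A_s=a$ or $y_s=K$. Until
Eq.~(\ref{block}), constants may depend on $T$ and $\epsilon$, but not on
$\mu$ or $p$.

Let $g(y,r)$ solve $\partial_rg=\partial_y^2g+\omega(y)$ and vanish at
$r=0$, $y=0$ and $y=K$. Here $\omega$ is smooth, takes values in $[0,1]$ and
has compact support in $(0,K)$, so $g$ is smooth. For $\omega=1$ and
$K=\infty$ the solution would be $\int_0^r{\rm erf}(y/\sqrt{4s})\,ds$. Hence
$g\le2y\sqrt r$. At $(y,r)=(1,a)$ this integral is $2\sqrt{a/\pi}$ up to a
term bounded in $T$, and the boundary at $K$ lowers it by at most
$ae^{-(K-1)^2/(4a)}$. So, for $T$ large and $\omega$ close to $1$,
\[
g(1,a)\ge2\sqrt{T/\pi}+2 .
\]

Let $Q_s=\int_0^{t_0-s}P_rw\,dr\ge0$. It obeys $(\partial_s+\G_0)Q_s=-w$,
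and $Q_0\le\sigma\alpha\int_0^{t_0}S\,dr\to2\sqrt{T/\pi}$. The process
\[
Y_s=g(y_s,a-A_s)-Q_s(p(s))
\]
thus has $Y_0\ge2-o(1)$. Its drift is
$(1-\omega)w+\mu\alpha\sum_x\phi_xf_0(p_x)$, where
\[
\phi_x=\partial_yg-\sigma\alpha\sum_z\chi(z)(1-2p_{x+z}),\qquad
\chi(z)=\int_0^{t_0-s}q_r(z)\,dr .
\]
For a function $F(p)$ with translates $F_x$, write
$\langle F\rangle=\alpha^2\E'\int_0^\zeta\sum_x\phi_xF_x\,ds$, and regard
$f$ and $f_0$ as functions of the variable at the origin. We claim that
\begin{equation}
\langle f_0\rangle=o(1).
\label{average}
\end{equation}

First, {\it the weight $\phi$ varies slowly}. We have
$\sum\chi=O(1/\alpha)$, $2\sigma\chi(0)\le1$ and
$2L\chi=q_{t_0-s}-S(t_0-s)\delta_0$. So $\chi$ is convex and decreasing away
from the origin, with total variation at most $1/\sigma$, and
$\sum|L\chi|\le1$. Also $w\le\sigma\alpha K$ before $\zeta$. It follows that
$\phi_x=O(1)$, while $\phi_{x+1}-\phi_x$, $\partial_z\phi_x$ and the drift
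of $\phi_x$ are all $O(\alpha)$.

Second, $u_xp_z\le u_xp_{x'}+u_{x'}p_z$ implies $I(z)\le W+|z|I(1)$. The
drift of $W$ is $4DI(1)+O(W)$, and $A_\zeta\le a$. Therefore
\begin{equation}
\alpha^2\E'\int_0^\zeta I(z)\,ds\le C(1+|z|).
\label{apriori}
\end{equation}
Consider $F=u_xp_{x+z}\prod_ju_{x_j}$, with a bounded number of factors. Its
translates sum to at most $I(z)$, so a fixed translation changes
$\langle F\rangle$ by $O(\alpha)(1+|z|)$. Now apply It\^o's formula to
$\alpha^2\sum_{x'}\phi_{x'}F_{x'}$ up to time $\zeta$. The boundary terms
are $O(\alpha^2M)=O(\alpha)$. The drift of $\phi$ contributes
$O(\alpha)(1+|z|)$. The term containing $\mu f_0\,\partial F$ and the
covariation of $\phi$ and $F$ each contribute $O(\alpha)A_\zeta$. What
remains is
\begin{equation}
\langle\G_0F\rangle=O(\alpha)(1+|z|).
\label{station}
\end{equation}

Let $j(z)=\frac12\langle u_0p_z+u_0p_{-z}\rangle$. Equation (\ref{station})
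gives $2Lj=2\sigma\delta_0j+o(1)$ at each $z$. As $j$ is even,
$j(z)=H(z)j(0)+o(1)$.

For fixed $r$, $P_rf=\E[u_{X_1}(1-\prod_{l>1}u_{X_l})]$ is, after
telescoping, an average of finite sums of products $F$ as above. So
Eq.~(\ref{station}) and $P_rf-f=\int_0^r\G_0P_sf\,ds$ give
$\langle f\rangle=\langle P_rf\rangle+o(1)$. The part of
$\langle P_rf\rangle$ with $N_r=2$ is
\[
j(0)\,\E[H(Z_r);N_r=2]+o(1)=j(0)\,\E[H(Z_\tau);\tau\le r]+o(1),
\]
because $H$ is harmonic for the killed pair walk. By Eqs.~(\ref{apriori})
and (\ref{three}) and H\"older's inequality, the part with $N_r\ge3$ is at
most
\[
C\,\E\big[1+\max_l|X_l|\,;N_r\ge3\big]\le
Cr^{1/2}\,\Prob(N_r\ge3)^{3/4}\le Cr^{-1/16}.
\]
Letting $\mu\to0$ and then $r\to\infty$, Eq.~(\ref{hrec}) gives
$\langle f\rangle=h\,j(0)+o(1)$. This is Eq.~(\ref{average}).

Consequently $\E'Y_\zeta\ge1$ for small $\mu$. Let $\Omega$ be the event that
$A_s<a$ and $y_s<K$ for all $s\le t_0$. Since
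$Y_\zeta\le2\sqrt a\,y_{t_0}1_\Omega$,
\begin{equation}
\E'[y_{t_0};\Omega]\ge1/(2\sqrt a).
\label{block}
\end{equation}
By Eq.~(\ref{girsanov}), the original law has density
$e^{\mathcal M/2-A/4}$, where $\mathcal M$ is now the martingale part of $y$
under $\Prob'$. The exponential martingale inequality gives
$\Prob'(\mathcal M_\zeta<-\epsilon a)\le e^{-\epsilon^2a/4}$. For large $T$
this event removes less than half of the bound (\ref{block}), so
\[
\E[y_{t_0};y_{t_0}<K]\ge e^{-(1+2\epsilon)a/4}/(4\sqrt a).
\]

From $y\le1$, the level $y=1$ is reached with probability at least $y$,
since $y_t$ is a submartingale. From $1<y<K$, it is reached with probability
at least $\Phi\ge e^{-mK}$. As $\Gamma t_0=T/4$, for large $T$ we obtain
\[
\Prob(y_s=1\mbox{ for some }s\ge t_0)\ge e^{-(1+C_m\epsilon)\Gamma t_0},
\]
where $C_m$ depends only on $m$. This holds for every initial $p$ with
$y=1$, so it can be iterated by the strong Markov property.

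Finally, $\Phi(1-\Phi)$ is a supermartingale, and it is bounded away from
zero on $\{y=1\}$. For $y_0\le1$, Eq.~(\ref{comp1}) therefore gives
\[
\E\Delta(p(t))\ge c\,\Prob(y_s=1\mbox{ for some }s\ge t)\ge
c'\,y_0\,e^{-(1+C_m\epsilon)\Gamma t}.
\]
With Eq.~(\ref{Delta}), this completes the proof of (iv).

\section{Summary}

We have proved that the bosonic models $2A\to A$, $A\to nA$ have $\mu_c=0$
and $\beta=1$. For nearest-neighbor hopping they have $\nu_\parallel=2$ in
$d=1$ and $\nu_\parallel=1$ in $d\ge2$, with one power of a logarithm in
$d=2$. Beyond the exponents, the density and the relaxation rate agree to
leading order with those of the reversible model at creation rate $h\mu$.
For $A\to3A$, the main example of \cite{ABM}, this means
\[
\rho_s\sim\frac{3\mu}{2\sigma}\ \ (d=1,2),\qquad
\Gamma=\frac{9D\mu^2}{8\sigma^2}\ \ (d=1),\qquad
\Gamma=\frac{6\pi D\mu}{\sigma\ln(1/\mu)}\ \ (d=2).
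\]

Recurrence decides how far the equivalence goes. For recurrent motion, a
creation event almost never leaves more than two long-lived particles. Any
finite region $\Lambda$, whatever its size or shape, is then empty with
probability $e^{-(1+o(1))\rho_s|\Lambda|}$, as in equilibrium. For transient
motion, three offspring can escape for good. The exponents are unaffected,
but the large deviations of the stationary state remain non-Poissonian
arbitrarily close to the critical point.

Our proofs do not cover hard-core models or triplet coagulation, and they do
not establish the convergence of paths to the Brownian net conjectured in
\cite{SSY}.

\end{document}
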